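\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\MW}{{\rm MW}}
\newcommand{\Bir}{{\rm Bir}\,}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\freeprod}{\mathop{\mbox{\Large $*$}}}

\begin{document}

\title[Optimal exponents for Mordell-Weil groups]
{Free products of Mordell-Weil groups of a hyperk\"ahler manifold
- optimal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J50, 14J42, 14J28, 20E06}

\begin{abstract}
The narrow Mordell-Weil groups of two different elliptic fibrations of a K3
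surface always generate their free product. After multiplication by $3$, the same
holds for any number of fibrations, unless the resulting group carries one of the
fibrations to another. For hyperk\"ahler manifolds of higher dimension, the
exponents $1$ and $3$ become $2$ and $6$, modulo torsion. These exponents are
optimal in every dimension. We also give explicit uniform exponents for the full
Mordell-Weil groups.
\end{abstract}

\maketitle

\section{Introduction - Earlier work and the statement of results}

We work with projective varieties over $\C$. Our results are Theorems
(\ref{thm:main}), (\ref{thm:full}) and (\ref{thm:example}).

Let $M$ be a hyperk\"ahler manifold. In this note an {\it abelian fibration} is a
rational map $\varphi : M \dashrightarrow B$, with $B$ normal and
$0 < \dim B < \dim M$, which is a surjective morphism with connected fibers on some
hyperk\"ahler birational model of $M$. No section is required. By Matsushita
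\cite{Ma}, a general fiber is an abelian variety and $B$ has Picard number $1$. The
{\it Mordell-Weil group} $\MW(\varphi) < \Bir M$ consists of the birational
transformations which preserve each general fiber and act on it by a translation.

The Beauville form $(*,**)$ makes $NS(M)$ a lattice of signature
$(1, \rho(M)-1)$, and the homomorphism $r : \Bir M \to {\rm O}(NS(M))$ has finite
kernel (see \cite[Section 2]{Og}). The pullback of an ample class of $B$ is a
positive multiple of a primitive isotropic class $e_{\varphi} \in NS(M)$, which is
fixed by $\MW(\varphi)$. The multiples of $e_{\varphi}$ recover $\varphi$, and we
identify fibrations having the same class. The group $\Bir M$ permutes the abelian
fibrations, and $g\MW(\varphi)g^{-1} = \MW(g\varphi)$.

Answering a question of Campana, Oguiso proved the following
\cite[Theorem 1.5]{Og}:

\begin{theorem} \label{thm:oguiso}
(1) Let $\varphi_{1}, \dots, \varphi_{s}$ be different abelian fibrations of
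positive Mordell-Weil rank, each a morphism on $M$ with a rational section. Then
suitable finite index subgroups $H_{i} < \MW(\varphi_{i})$ generate
$H_{1} * \cdots * H_{s}$.

(2) On a certain Kummer surface, there are elements $f_{i} \in \MW(\varphi_{i})$
($i = 1, 2$) of infinite order such that $f_{1}^{n}$, $f_{2}^{n}$ generate
$\Z * \Z$ for $n \ge 2$, but not for $n = 1$.
\end{theorem}

The subgroups in (1) come from a compactness argument, and they depend on $M$, on
$s$ and on the position of the fibrations. It is now known that $\Bir M$ acts on
the hyperbolic space of $NS(M)$ as a geometrically finite group (Kikuta \cite{Ki};
see also \cite{FOY}). The theory of Dehn filling (\cite{DGO}, \cite{GMS},
\cite{Su}) then yields free products involving infinitely many fibrations, again
for sufficiently deep subgroups, with a depth depending on $M$. This leaves the
following:

\begin{question} \label{q:uniform}
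Can the $H_{i}$ be prescribed by a rule which is independent of $M$, of $s$ and of
the fibrations? If so, which exponents are needed?
\end{question}

For $s \ge 3$ there is one evident obstruction. If $\varphi_{3} = h\varphi_{2}$
with $h \in H_{1}$, then $hH_{2}h^{-1}$ commutes with $H_{3}$, however deep these
subgroups are. We shall see that there is no other obstruction.

\begin{definition} \label{def:narrow}
The {\it narrow Mordell-Weil group} $\MW^{0}(\varphi)$ is the kernel of the action
of $\MW(\varphi)$ on the negative definite lattice
$e_{\varphi}^{\perp}/\Z e_{\varphi}$.
\end{definition}

This subgroup has finite index. For an elliptic K3 surface with a section, it
consists of the translations preserving every fiber component, so it is the narrow
Mordell-Weil group of Shioda \cite{Sh}. For an abelian group $H$, we write $nH$ for
the subgroup of $n$-th powers. Our main result is:

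\begin{theorem} \label{thm:main}
Let $M$ be a hyperk\"ahler manifold. Put $c = 1$ if $\dim M = 2$, and $c = 2$ if
$\dim M \ge 4$.

(1) Let $n \ge c$. Let $\varphi_{1} \ne \varphi_{2}$ be abelian fibrations and let
$H_{i} < n\MW^{0}(\varphi_{i})$ be torsion free subgroups. Then
$\langle H_{1}, H_{2} \rangle = H_{1} * H_{2}$ in $\Bir M$.

(2) Let $n \ge 3c$. Let $\varphi_{i}$ ($i \in I$) be any family of abelian
fibrations, finite or not. Let $H_{i} < n\MW^{0}(\varphi_{i})$ be non-trivial
torsion free subgroups, and let $G < \Bir M$ be the group they generate. Then
$$G = \freeprod_{i \in I} H_{i}$$
if and only if the $\varphi_{i}$ lie in mutually different $G$-orbits. The latter
condition holds if $n^{2} \nmid 8(e_{\varphi_{i}}, e_{\varphi_{j}})$ for all
$i \ne j$.

(3) Let $n \ge 3c$, and let $G$ be generated by any collection of subgroups of the
groups $n\MW^{0}(\varphi)$. Then the $G$-orbits of abelian fibrations of positive
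Mordell-Weil rank have a system of representatives $\Phi$ such that
$$r(G) = \freeprod_{\varphi \in \Phi}
\bigl( r(G) \cap r(n\MW^{0}(\varphi)) \bigr)\,\, .$$
In particular, the normal subgroup of $\Bir M$ generated by all the
$n\MW^{0}(\varphi)$ has image
$\freeprod_{\varphi \in \Phi} \Z^{{\rm rank}\, \MW(\varphi)}$ under $r$.

(4) In every even dimension, each of the assertions (1), (2), (3) is false for
every positive integer $n$ below the stated bound.
\end{theorem}

For a K3 surface, $G$ consists of symplectic automorphisms, so that
$G \simeq r(G)$. Theorem (\ref{thm:oguiso})(1) is the case of (2) in which $I$ is
finite and $n$ is large.

Next we consider the full Mordell-Weil groups. Let $\kappa(N)$ be the largest value
of $\chi(1)$, where $\chi$ runs through the products of distinct cyclotomic
polynomials with $\deg \chi \le N$. We may assume $\rho(M) \ge 3$, as otherwise all
Mordell-Weil groups are finite.

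\begin{theorem} \label{thm:full}
With $\MW$ in place of $\MW^{0}$, Theorem (\ref{thm:main})(1) holds for all
$n \ge n_{1}$ and the equivalence in Theorem (\ref{thm:main})(2) holds for all
$n \ge n_{2}$, where:

(1) $n_{1} = \sqrt{8\kappa(\rho(M)-3)}$ and $n_{2} = 3n_{1}$ for arbitrary $M$;

(2) $n_{1} = 82$ and $n_{2} = 246$ if $b_{2}(M) \le 24$, and
$n_{1} = n_{2} = 10^{5}$ if $b_{2}(M) \le 85$;

(3) $n_{1} = 12$ and $n_{2} = 38$ if $M$ is a K3 surface and the fibrations have
sections.
\end{theorem}

All known hyperk\"ahler manifolds satisfy $b_{2} \le 24$. In general, one has
$b_{2} \le 23$ in dimension $4$ \cite{Gu}. Recent preprints give $b_{2} \le 23$ in
dimension $6$ \cite{FWWZ} and in dimension at least $20$ \cite{FWZ2}, as well as
$b_{2} \le 8k+13$ in dimension $2k \ge 10$ and $b_{2} \le 46$ in dimension $8$
\cite[Theorem 1.1 and the remark after it]{FWZ1}. Granting these preprints, which
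we use nowhere else, $b_{2} \le 85$ always holds. Campana's question then has the
following answer: {\it on any hyperk\"ahler manifold, if $f_{1}$, $f_{2}$ are
translations of infinite order along different abelian fibrations, then
$f_{1}^{n}$, $f_{2}^{n}$ freely generate $\Z * \Z$ for every $n \ge 10^{5}$.}

Theorem (\ref{thm:oguiso})(2) might suggest that $n \ge 2$ always suffices on a K3
surface. This is not so:

\begin{theorem} \label{thm:example}
The minimal model of the surface
$$xyz(x+y+z) = (x+y+z+1)^{2}$$
is a K3 surface. It has two different elliptic fibrations $\varphi_{1}$,
$\varphi_{2}$ with sections, and elements $f_{i} \in \MW(\varphi_{i})$ of infinite
order such that $f_{1}^{-2}f_{2}^{2}$ has order $3$.
\end{theorem}

So the best $n_{1}$ in Theorem (\ref{thm:full})(3) lies between $3$ and $12$. We
have not determined it, and we claim optimality only for the constants of Theorem
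(\ref{thm:main}).

Theorem (\ref{thm:main}) is proved in Sections 2, 3 and 4, and the other two
theorems in Sections 5 and 6. As in \cite{Og}, we let $\MW(\varphi)$ act on a
Euclidean space attached to $e_{\varphi}$. The integrality of $NS(M)$ bounds the
translation lengths from below, and for two fibrations Klein's ping-pong finishes
the proof. For more fibrations we use a variant of the convex hull of Epstein and
Penner \cite{EP}; that such hulls are nonpositively curved is an idea of Charney,
Davis and Moussong \cite{CDM}. The free product is then built by the windmill
method of Dahmani, Guirardel and Osin \cite{DGO}, which goes back to Gromov's
rotation families \cite{Gr}. The number $6$ is that of the Dehn filling theorem of
Agol \cite{Ag} and Lackenby \cite{La} for $3$-manifolds; for CAT(0) fillings with
the bound $2\pi$, see \cite{FM}. We need translation length exactly $6$ and
arbitrary dimension, so we prove the required statement in full.

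\section{Proof of Theorem (\ref{thm:main})(1)}

{\bf 1.} Let $V$ be a real vector space of dimension $\rho \ge 3$ with a form of
signature $(1, \rho-1)$, and let $\mathcal C$ be a component of
$\{(x,x) > 0\}$. Let $\Gamma$ be a group acting on $V$, not necessarily faithfully,
by isometries preserving $\mathcal C$. For $(z,z) \le 0$ we put
$$\Vert z \Vert := \sqrt{-(z,z)/2}\,\, .$$
For $v \in \partial \mathcal C \setminus \{0\}$, this norm makes
$$E_{v} := \{x \in V \mid (x,v) = 1\}/\R v$$
a Euclidean affine space. If $(x,v) > 0$, we denote the class of $x/(x,v)$ by
$y(x) \in E_{v}$. For isotropic $x$ and $x'$ we have
\begin{equation} \label{eq:dist}
\Vert y(x) - y(x') \Vert^{2} = \frac{(x,x')}{(x,v)(x',v)}\,\, .
\end{equation}
An element $g \in \Gamma$ fixing $v$ acts isometrically on $E_{v}$. We put
$$\tau_{v}(g) := \inf_{y \in E_{v}} \Vert gy - y \Vert\,\, .$$
Note that $\tau_{\lambda v} = \tau_{v}/\lambda$ for $\lambda > 0$.

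\begin{proposition} \label{prop:two}
Let $v_{1}, v_{2} \in \partial \mathcal C$ with $\lambda := (v_{1}, v_{2}) > 0$.
Let $H_{i} < \Gamma$ be torsion free subgroups fixing $v_{i}$. Assume that
$(hv_{j}, v_{j}) \ge 4\lambda$ whenever $h \in H_{i} \setminus \{1\}$ and
$\{i,j\} = \{1,2\}$. Then $\langle H_{1}, H_{2} \rangle = H_{1} * H_{2}$. The
assumption holds if $\lambda \ge 1$ and $\tau_{v_{i}}(h) \ge 2$ for all such $h$.
\end{proposition}

\begin{proof}
Put $S_{j} := \{x \in \partial \mathcal C \mid (x,v_{j}) < (x,v_{i})\}$. By
(\ref{eq:dist}), $S_{j}$ is the inverse image of the open ball in $E_{v_{i}}$ with
center $y(v_{j})$ and radius $\lambda^{-1/2}$, and the inverse image of the
exterior of this ball lies in $S_{i}$. An element $h \in H_{i} \setminus \{1\}$
moves the center by $\sqrt{(hv_{j},v_{j})}/\lambda \ge 2\lambda^{-1/2}$. Hence
$hS_{j} \subset S_{i}$. We may assume that both groups are infinite, and then the
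ping-pong lemma applies. For the last assertion, (\ref{eq:dist}) gives
$(hv_{j},v_{j}) \ge \tau_{v_{i}}(h)^{2}\lambda^{2}$.
\end{proof}

{\bf 2.} Now let $V = NS(M)_{\R}$, let $\mathcal C$ be the positive cone, and let
$\Gamma = \Bir M$. We may assume $\rho \ge 3$, because for $\rho = 2$ an isometry
fixing a non-zero isotropic vector is trivial, and so is the theorem. For an
abelian fibration $\varphi$, define $m_{\varphi} > 0$ by
$(e_{\varphi}, NS(M)) = m_{\varphi}\Z$, and put
$$u_{\varphi} := e_{\varphi}/\sqrt{m_{\varphi}}\,\, .$$
For $\varphi \ne \psi$, the number $(e_{\varphi}, e_{\psi})$ is a positive multiple
of both $m_{\varphi}$ and $m_{\psi}$. Thus
\begin{equation} \label{eq:sep}
(u_{\varphi}, u_{\psi}) \ge 1\,\, .
\end{equation}

\begin{lemma} \label{lem:integral}
Let $f \in \MW(\varphi)$ be of infinite order, and write $u = u_{\varphi}$ and
$\tau = \tau_{u}(f)$. Let $\chi$ be the product of the distinct cyclotomic
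polynomials, other than $t-1$, which divide the characteristic polynomial of $f$ on
$V$. Then $\deg \chi \le \rho - 3$, $\tau_{u}(f^{n}) = |n|\tau$, and
\begin{equation} \label{eq:square}
\chi(f)(f-1)^{2}x = 2\chi(1)\tau^{2}\,(x,u)\,u \qquad (x \in V)\,\, .
\end{equation}
Moreover $2\chi(1)\tau^{2}$ is a positive integer.
\end{lemma}

\begin{proof}
The linear part $A$ of the action of $f$ on $E_{u}$ preserves the definite lattice
$e_{\varphi}^{\perp}/\Z e_{\varphi}$, so it has finite order. As for any Euclidean
isometry, there are a point $y_{0}$ and a vector $a$ with $fy_{0} = y_{0} + a$ and
$Aa = a$, and then $\tau_{u}(f^{n}) = |n| \cdot \Vert a \Vert$. Represent $y_{0}$
by an isotropic vector $w$, and identify $u^{\perp}/\R u$ with
$\langle u,w \rangle^{\perp}$. Since $f$ preserves the form, we get
$$fw = w + a + \tau^{2}u\,\, , \qquad
fx = Ax - (x,a)u \quad (x \in \langle u,w \rangle^{\perp})\,\, .$$
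As $r(f)$ has infinite order, $a \ne 0$. We have $fa = a + 2\tau^{2}u$, and $f$
acts as $A$ on the $(\rho-3)$-dimensional space $\langle u,a,w \rangle^{\perp}$.
This gives the bound on $\deg \chi$ and (\ref{eq:square}). Finally, take
$x \in NS(M)$ with $(x,e_{\varphi}) = m_{\varphi}$. Then (\ref{eq:square}) shows
that $2\chi(1)\tau^{2}e_{\varphi} \in NS(M)$, and $e_{\varphi}$ is primitive.
\end{proof}

For $f \in \MW^{0}(\varphi)$ we have $A = 1$ and $\chi = 1$. The formulas above
show that $(f-1)^{3} = 0$ on $V$, and that $r(\MW^{0}(\varphi))$ acts faithfully on
$E_{u}$ as a discrete group of translations. So $r(\MW^{0}(\varphi))$ is free
abelian, of the same rank as $\MW(\varphi)$.

{\bf 3.} Let $\mathcal F$ be the set of abelian fibrations of positive Mordell-Weil
rank. To reach the optimal constants, we rescale the vectors $u_{\varphi}$.

\begin{proposition} \label{prop:normal}
There is a $\Bir M$-equivariant choice of vectors
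$v_{\varphi} \in \R_{>0}e_{\varphi}$ ($\varphi \in \mathcal F$) such that
$(v_{\varphi}, v_{\psi}) \ge 1$ for $\varphi \ne \psi$, and
$\tau_{v_{\varphi}}(f) \ge 2/c$ for all $f \in \MW^{0}(\varphi)$ of infinite order.
\end{proposition}

\begin{proof}
First let $c = 2$. By Lemma (\ref{lem:integral}), $\tau_{u_{\varphi}}$ attains a
minimum $t_{\varphi} \ge 1/\sqrt{2}$ on the elements of infinite order of
$\MW^{0}(\varphi)$. Put $v_{\varphi} := t_{\varphi}u_{\varphi}$, so that the
minimum of $\tau_{v_{\varphi}}$ is $1$. We now argue as in Shimizu's lemma
\cite{Sz}. We may assume $|\mathcal F| \ge 2$. Let $\mu$ be the infimum of
$(v_{\varphi}, v_{\psi})$ over all $\varphi \ne \psi$. By (\ref{eq:sep}),
$\mu \ge 1/2$. Given $\varphi \ne \psi$, choose $f \in \MW^{0}(\varphi)$ which
translates $E_{v_{\varphi}}$ by a vector of length $1$. Then $f\psi \ne \psi$, and
(\ref{eq:dist}) gives
$$\mu \le (fv_{\psi}, v_{\psi}) = (v_{\varphi}, v_{\psi})^{2}\,\, .$$
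Hence $\mu \le \mu^{2}$, that is, $\mu \ge 1$.

Next let $M$ be a K3 surface, and put $v_{\varphi} := e_{\varphi}/\sqrt{2}$. Here
$e_{\varphi}$ is the fiber class, and $(e_{\varphi}, e_{\psi}) \ge 2$ because it is
the degree of a map from a curve of genus $1$ onto $\mathbf P^{1}$. Let
$f \in \MW^{0}(\varphi)$ be of infinite order, and write $e = e_{\varphi}$. Since
$f$ preserves the $2$-form, it acts trivially on $NS(M)^{\perp}$. By unimodularity
there is $x \in H^{2}(M,\Z)$ with $(x,e) = 1$. Then $b := fx - x$ lies in $NS(M)$
and represents the translation vector of $f$ on $E_{e}$. Therefore
$$\tau_{v_{\varphi}}(f)^{2} = -(b,b)\,\, , \qquad fb = b - (b,b)e\,\, .$$
If $(b,b) = -2$, then one of $\pm b$ is effective by Riemann-Roch. So are its
images $\pm(b+2ke)$ under $f^{k}$ for all $k \in \Z$. This is absurd, since some of
them have negative degree. As $NS(M)$ is even, we conclude that $-(b,b) \ge 4$.
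\end{proof}

Under the assumptions of Theorem (\ref{thm:main})(1), every
$h \in H_{i} \setminus \{1\}$ satisfies
$\tau_{v_{\varphi_{i}}}(h) \ge 2n/c \ge 2$. Proposition (\ref{prop:two}) now gives
the assertion.

\section{Proof of Theorem (\ref{thm:main})(2) and (3)}

{\bf 1.} Let $V$, $\mathcal C$, $\Gamma$ be as in paragraph 1 of Section 2. Let
$\Sigma \subset \partial \mathcal C \setminus \{0\}$ be a non-empty $\Gamma$-stable
set such that $(v,w) \ge 1$ for all $v \ne w$ in $\Sigma$. We call a subgroup
$H < \Gamma$ {\it long at} $v \in \Sigma$ if it fixes $v$ and $\tau_{v}(h) \ge 6$
for all $h \in H \setminus \{1\}$.

\begin{theorem} \label{thm:long}
(1) Let $H_{i}$ be long at $v_{i} \in \Sigma$ ($i \in I$), and let $G$ be generated
by the $H_{i}$. If the $v_{i}$ lie in mutually different $G$-orbits, then
$G = \freeprod_{i \in I} H_{i}$.

(2) Let $H_{v}$ be long at $v$ for each $v \in \Sigma$, and let $G$ be generated by
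the $H_{v}$. If $gH_{v}g^{-1} = H_{gv}$ for all $g \in G$, then
$G = \freeprod_{v \in \Sigma_{0}} H_{v}$ for some system of representatives
$\Sigma_{0}$ of the $G$-orbits in $\Sigma$.
\end{theorem}

We prove this in paragraphs 2 to 5, and apply it in paragraph 6.

{\bf 2.} Let $K$ be the closed convex hull of $\Sigma$ and
$$Q := \{x \in \mathcal C \mid (x,x) \ge 2/3\}\,\, .$$
The number $2/3$ is the square of the barycenter of three isotropic vectors with
mutual products $1$. Since $Q + \overline{\mathcal C} \subset Q$, we have
$K + \overline{\mathcal C} \subset K \subset \overline{\mathcal C}$. In particular
$\Sigma \subset \partial K$. Give a Lipschitz path $\gamma$ in $\partial K$ the
length $\int \Vert \gamma' \Vert$; the proof below shows that this makes sense. Let
$d$ be the resulting pseudo-distance, and let $X$ be the completion of the
associated metric space. The group $\Gamma$ acts on $X$ by isometries.

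\begin{lemma} \label{lem:cat}
$X$ is a CAT(0) space.
\end{lemma}

\begin{proof}
Choose coordinates $z = (\xi,t) \in \R^{\rho-1} \times \R$ with
$-(z,z)/2 = |\xi|^{2} - t^{2}$ and $t > 0$ on $\mathcal C$. Then $\partial K$ is
the graph of a convex $1$-Lipschitz function $k$ on $\R^{\rho-1}$. For any convex
$1$-Lipschitz function $g$ and any Lipschitz path $\gamma$ in $\R^{\rho-1}$, put
$$L_{g}(\gamma) := \int \sqrt{|\gamma'|^{2} - ((g \circ \gamma)')^{2}}\,\, ,$$
and let $d_{g}$ be the corresponding pseudo-distance. Thus $d = d_{k}$.

Let $g = \lambda k$ with $0 < \lambda < 1$. Let
$g_{\epsilon}(\xi) = \int g(\xi+\zeta)\eta(\zeta)\,d\zeta$, where $\eta$ is a
smooth probability density supported in $|\zeta| \le \epsilon$. The graph of
$g_{\epsilon}$ is a smooth, complete, convex, spacelike hypersurface. Its normal is
timelike, so its sectional curvature is nonpositive by the Gauss equation. Hence
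$d_{g_{\epsilon}}$ is a CAT(0) metric.

We claim that $d_{g_{\epsilon}} \to d_{g}$ pointwise as $\epsilon \to 0$. Let
$\gamma$ join $\xi_{0}$ to $\xi_{1}$. Since $t \mapsto \sqrt{a^{2}-t^{2}}$ is
concave and $d_{g}$ is at most the Euclidean distance, Jensen's inequality gives
$$L_{g_{\epsilon}}(\gamma) \ge \int L_{g}(\gamma+\zeta)\eta(\zeta)\,d\zeta
\ge d_{g}(\xi_{0},\xi_{1}) - 2\epsilon\,\, .$$
On the other hand, let $s$ be an interior parameter at which $\gamma$ and
$g \circ \gamma$ are differentiable. For each subgradient $\nu$ of $g$ at
$\gamma(s)$, the function $g \circ \gamma - \nu \cdot \gamma$ is minimal at $s$, so
that $\nu \cdot \gamma'(s) = (g \circ \gamma)'(s)$. Every limit point of
$\nabla g_{\epsilon}(\gamma(s))$ is such a subgradient. By dominated convergence,
$L_{g_{\epsilon}}(\gamma) \to L_{g}(\gamma)$. The claim follows.

As $\lambda$ increases to $1$, $L_{\lambda k}(\gamma)$ decreases to
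$L_{k}(\gamma)$, and so $d_{\lambda k}$ decreases to $d$. The CAT(0) four point
condition is preserved by limits, so it holds in $X$. By the definition of $d$, the
space $X$ has approximate midpoints. The lemma follows from \cite[II.1.11]{BH}.
\end{proof}

{\bf 3.} Fix $v \in \Sigma$ and put $E = E_{v}$. We describe $\partial K$ near $v$.
For each $w \in \Sigma \setminus \{v\}$ with $(v,w) < 4/3$, let $D_{w} \subset E$
be the open ball with center $y(w)$ and radius
$$R_{w} := \sqrt{1/(v,w) - 3/4} \le 1/2\,\, .$$
These balls are mutually disjoint, as in the classical proofs of the density bound
for circle packings. Indeed, (\ref{eq:dist}) gives
$$\Vert y(w) - y(w') \Vert^{2}
\ge (\tfrac34 + R_{w}^{2})(\tfrac34 + R_{w'}^{2})
\ge (\tfrac12 + R_{w})(\tfrac12 + R_{w'}) \ge (R_{w} + R_{w'})^{2}\,\, .$$
The first inequality also shows that they form a locally finite family. Let
$F := E \setminus \bigcup D_{w}$, let $b(y)$ be the distance from $y$ to $F$, and
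put
$$\ell(y) := \sqrt{3/4 + b(y)^{2}}\,\, .$$
On $D_{w}$ we have $b(y) = R_{w} - \Vert y - y(w) \Vert$. For $y \in E$ and
$\sigma \in \R$, let $z(y,\sigma)$ be the unique vector $z$ of class $y$ with
$-(z,z)/2 = \sigma$. Put $z(y) := z(y, \ell(y)^{2})$.

\begin{lemma} \label{lem:cone}
The part of $\partial K$ on which $0 < (x,v) < 2/3$ is
$$U := \{v + t\,z(y) \mid 0 < t < 2/3,\ y \in E\}\,\, .$$
\end{lemma}

\begin{proof}
For any choice of origin in $E$, the functions $y$ and
$\sigma - \Vert y \Vert^{2}$ are affine coordinates on the hyperplane $(z,v) = 1$.
The function
$$\ell(y)^{2} - \Vert y \Vert^{2}
= \tfrac34 + \inf_{q \in F}\,(\Vert y-q \Vert^{2} - \Vert y \Vert^{2})$$
is concave, being an infimum of affine functions. So the set
$$T := \{v + t\,z(y,\sigma) \mid t > 0,\ \sigma \le \ell(y)^{2}\}$$
is convex, and it is closed in the half space $(x,v) > 0$.

A point $x$ with $t = (x,v) > 0$ equals $v + t\,z(y(x),\sigma)$ with
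$\sigma = 1/t - (x,x)/(2t^{2})$. For $x \in Q$ we get
$\sigma \le 1/t - 1/(3t^{2}) \le 3/4$. For $x = w \in \Sigma \setminus \{v\}$ we
get $\sigma = 1/(v,w) \le \ell(y(w))^{2}$. Hence $K \subset \overline{T}$.

Conversely, $v + \frac23 z(y)$ lies in $Q$ if $y \in F$, and lies on the line
segment from $v$ to $w$ if $y$ is the center of $D_{w}$. With this center as the
origin, we have $\ell^{2} - \Vert y \Vert^{2} = 3/4 + R_{w}^{2} -
2R_{w}\Vert y \Vert$ on $D_{w}$. So $z(y)$ is affine along each radius of $D_{w}$.
Therefore $v + \frac23 z(y) \in K$ for all $y \in E$. Since $v \in K$ and
$K + \R_{\ge 0}v \subset K$, the sets $K$ and $T$ coincide where
$0 < (x,v) \le 2/3$.
\end{proof}

On $U$ put $a(x) := \Vert x-v \Vert = t\,\ell(y)$. Writing $x = v + a\,z/\ell$, we
find that the length element on $U$ is
\begin{equation} \label{eq:metric}
ds^{2} = da^{2} + a^{2}\,d\theta^{2}\,\, , \qquad
d\theta^{2} := (\Vert dy \Vert^{2} - d\ell^{2})/\ell^{2} \ge 0\,\, .
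\end{equation}
Such formulas are meant to hold almost everywhere along each Lipschitz path. Since
$\sqrt{3}\,t/2 \le a \le t$, the function $\min(a,1/2)$ extends continuously to
$\partial K$, by $1/2$ where $(x,v) \ge 2/3$ and by $0$ on
$\partial K \cap v^{\perp} \subset \R v$. By (\ref{eq:metric}) it is $1$-Lipschitz
for $d$. If $(x,v) < 2/3$, the line segment from $v$ to $x$ lies in $\partial K$
and has length $\Vert x-v \Vert$. Hence every $x \in \partial K$ with
$0 < d(v,x) < 1/2$ lies in $U$ and satisfies $d(v,x) = a(x)$. We also obtain
\begin{equation} \label{eq:half}
d(v,w) \ge 1/2 \qquad (v \ne w \ {\rm in}\ \Sigma)\,\, .
\end{equation}
From now on we regard $\Sigma$ as a subset of $X$, and $[p,x]$ denotes a geodesic
segment in $X$.

\begin{proposition} \label{prop:through}
Let $h \in \Gamma$ fix $v$, with $\tau_{v}(h) \ge 6$. Then
$v \in [p,x] \cup [p,hx]$ for all $p, x \in X$. In particular, $v$ is the only
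fixed point of $h$ in $X$.
\end{proposition}

\begin{proof}
On $D_{w}$ write $b = \frac{\sqrt3}{2}\tan\beta$ and
$R_{w} = \frac{\sqrt3}{2}\tan\beta_{w}$, where
$0 < \beta \le \beta_{w} \le \pi/6$. Write also
$y = y(w) + (R_{w}-b)\omega$ with $\Vert \omega \Vert = 1$. Define
$\Psi : E \to E$ to be the identity on $F$, and
$$\Psi(y) := y(w) + \frac{R_{w}}{\beta_{w}}(\beta_{w}-\beta)\,\omega
\qquad (y \in D_{w})\,\, .$$
This map is locally Lipschitz, and it commutes with $h$ because $h$ permutes the
balls. On $D_{w}$ we have $\ell = \frac{\sqrt3}{2}\sec\beta$, whence
$$d\theta^{2} = d\beta^{2}
+ \frac{\sin^{2}(\beta_{w}-\beta)}{\cos^{2}\beta_{w}}\Vert d\omega \Vert^{2}
\ge d\beta^{2} + (\beta_{w}-\beta)^{2}\Vert d\omega \Vert^{2}
= \frac{\beta_{w}^{2}}{R_{w}^{2}}\Vert d\Psi \Vert^{2}\,\, .$$
Here we used
$\sin\alpha/\alpha \ge \sin\beta_{w}/\beta_{w} \ge \cos\beta_{w}$ for
$0 < \alpha \le \beta_{w}$. As $\tan\beta/\beta$ is increasing,
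$R_{w}/\beta_{w} \le (1/2)/(\pi/6) = 3/\pi$. On $F$ we have
$\Vert d\Psi \Vert = \frac{\sqrt3}{2}d\theta$, and $\sqrt3/2 < 3/\pi$. So
$\Vert d\Psi \Vert \le \frac{3}{\pi}d\theta$ everywhere.

Put $\psi(x) := \Psi(y(x))$ for $x \in U$. By (\ref{eq:metric}),
$\Vert d\psi \Vert \le 3\,ds/(\pi a)$. Integrating along almost shortest paths, we
get
\begin{equation} \label{eq:psi}
\Vert \psi(x) - \psi(x') \Vert \le
\frac{3}{\pi} \cdot \frac{d(x,x')}{d(v,x) - d(x,x')}
\qquad {\rm if}\ d(x,x') < d(v,x) < 1/4\,\, .
\end{equation}
So $\psi$ defines a continuous map on $\{x \in X \mid 0 < d(v,x) < 1/4\}$, which
satisfies (\ref{eq:psi}) there and commutes with $h$.

Suppose that $v \notin [p,x] \cup [p,hx]$. Choose $\delta \in (0,1/4)$ smaller than
the distance from $v$ to these segments. For a point $q$ on them, let $\hat{q}$ be
the point of $[v,q]$ at distance $\delta$ from $v$. Subdivide $[p,x]$ by points
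$q_{0}, \dots, q_{m}$, and let $\alpha_{j}$ be the comparison angle at $v$ between
$q_{j-1}$ and $q_{j}$. The CAT(0) inequality gives
$d(\hat{q}_{j-1}, \hat{q}_{j}) \le \delta\alpha_{j}$. By Alexandrov's lemma
\cite[I.2.16]{BH}, $\sum \alpha_{j}$ is at most the comparison angle $\alpha$ at
$v$ between $p$ and $x$. Moreover $\alpha < \pi$, since $v \notin [p,x]$. Letting
the mesh tend to $0$, we deduce from (\ref{eq:psi}) that
$$\Vert \psi(\hat{p}) - \psi(\hat{x}) \Vert \le 3\alpha/\pi < 3\,\, .$$
In the same way $\Vert \psi(\hat{p}) - h\psi(\hat{x}) \Vert < 3$. So $h$ moves
$\psi(\hat{x})$ by less than $6$, a contradiction. For the last assertion, take
$p = x$.
\end{proof}

{\bf 4.} Call a pair $(W,A)$ {\it good} if $W \subset X$ is a non-empty closed
convex set, and $A < \Gamma$ preserves $W$ and acts freely on
$X \setminus (W \cap \Sigma)$. Put $\epsilon := 1/20$. By (\ref{eq:half}),
different points of $\Sigma$ are at least $10\epsilon$ apart.

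\begin{lemma} \label{lem:step}
Let $(W,A)$ be good, and let $N$ be the closed $\epsilon$-neighborhood of $W$. Let
$B_{0} \subset \Sigma \cap (N \setminus W)$ consist of points in mutually different
$A$-orbits, and let $H_{v}$ be long at $v$ for each $v \in B_{0}$. Let $A'$ be
generated by $A$ and these $H_{v}$, and put $W' := A'N$. Then:

(1) $A' = A * (\freeprod_{v \in B_{0}} H_{v})$.

(2) The pair $(W',A')$ is good.

(3) Two points of $\Sigma \cap N$ in the same $A'$-orbit are in the same $A$-orbit.
\end{lemma}

\begin{proof}
The group $A$ acts freely on $B := AB_{0}$, so we may define
$H_{av} := aH_{v}a^{-1}$. Let $P$ be generated by the $H_{v}$ with $v \in B$. Then
$A$ normalizes $P$, $A' = PA$ and $W' = PN$. Let ${\rm pr} : X \to W$ be the
nearest point projection. For $v \in B$ put
$$X_{v} := \{x \mid v \in [{\rm pr}(v), x]\}\,\, , \quad
N_{v} := \{x \mid d(x,v) \le \epsilon - d(v,W)\}\,\, , \quad
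Y_{v} := X_{v} \cup N_{v}\,\, .$$
The set $X_{v}$ is closed, and $N_{v}$ is an $H_{v}$-stable subset of $N$. Let
$x \in X_{v}$. The convex $1$-Lipschitz function $d(*,W)$ has slope $1$ on
$[{\rm pr}(v), v]$, hence on all of $[{\rm pr}(v), x]$. Thus
\begin{equation} \label{eq:shadow}
{\rm pr}(x) = {\rm pr}(v)\,\, , \qquad d(x,W) = d(x,v) + d(v,W)
\qquad (x \in X_{v})\,\, .
\end{equation}
It follows that $X_{v} \cap W = \emptyset$ and $Y_{v} \cap N = N_{v}$. For
$x \in Y_{v}$ we have $d({\rm pr}(x), v) \le 2\epsilon$, so the sets $Y_{v}$ are
mutually disjoint. By Proposition (\ref{prop:through}), each
$h \in H_{v} \setminus \{1\}$ satisfies
\begin{equation} \label{eq:pong}
h(X \setminus X_{v}) \subset X_{v}\,\, , \qquad {\rm and\ hence} \qquad
hN \subset Y_{v}\,\, .
\end{equation}

{\it The free product.} Let $q = h_{1} \cdots h_{m}$ be a reduced word, that is,
$m \ge 1$, $h_{j} \in H_{v_{j}} \setminus \{1\}$ and $v_{j} \ne v_{j+1}$ in $B$. By
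(\ref{eq:pong}), $qW \subset X_{v_{1}}$ and $qN \subset Y_{v_{1}}$. In particular
$q \notin A$. So $A' = (\freeprod_{v \in B} H_{v}) \rtimes A$, which is (1). We
also note:
\begin{equation} \label{eq:local}
{\rm if}\ x \in qN\ {\rm and}\ d(x,W) \le 2\epsilon\, ,\ {\rm then}\ m = 1\
{\rm and}\ d(x,v_{1}) \le 2\epsilon\,\, .
\end{equation}
Indeed, $d(*,v) \le \max(d(*,W), \epsilon)$ on $Y_{v}$, so that
$d(x,v_{1}) \le 2\epsilon$. If $m \ge 2$, then $x' := h_{1}^{-1}x$ lies in
$Y_{v_{2}}$ and $d(x',v_{1}) \le 2\epsilon$. So $d(x',W) \le 3\epsilon$ and
$d(x',v_{2}) \le 3\epsilon$. This gives $d(v_{1},v_{2}) \le 5\epsilon$, which is
impossible.

{\it Convexity.} Let $v \in B$, $h \in H_{v} \setminus \{1\}$, $x \in N$ and
$x' \in hN$. We claim that $[x,x']$ meets $N_{v}$. Suppose not. Then $x$ and $x'$
lie in the open sets $X \setminus X_{v}$ and $X \setminus hX_{v}$ respectively.
These sets are disjoint by (\ref{eq:pong}), so $[x,x']$ contains a point
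$z \in X_{v} \cap hX_{v}$. Let $z' \ne z$ be the point where $[z,v]$ enters
$N_{v}$. By (\ref{eq:shadow}), $z'$ is the nearest point to $z$ in each of the
closed convex sets $N$ and $hN$. The angles at $z'$ between $z$ and $x$, and
between $z$ and $x'$, are therefore at least $\pi/2$ \cite[II.2.4]{BH}. So
$d(z',x) < d(z,x)$ and $d(z',x') < d(z,x')$. This contradicts $z \in [x,x']$.

Since $N_{v} \subset N \cap hN$, the claim shows that $H_{v}N$ is convex. It also
shows that $H_{v}N$ is closed, for a limit of points $x_{j} \in h_{j}N$ with
distinct $h_{j}$ must lie in $N_{v}$. By (\ref{eq:local}), in the ball of radius
$\epsilon$ around any point of $N$, the set $W'$ coincides with $N$ or with a
single $H_{v}N$. Hence $W'$ is closed and locally convex. It is connected, because
$N$ meets $hN$ for each $h \in H_{v}$. So $W'$ is convex, by \cite[II.4.14]{BH}
applied to the inclusion $W' \to X$.

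{\it Orbits and stabilizers.} Let $g = qa$ with $q \in P \setminus \{1\}$ and
$a \in A$, and suppose that $x$ and $gx$ both lie in $N$. By (\ref{eq:local}),
$q \in H_{v}$ for some $v \in B$. Then $gx \in Y_{v} \cap N = N_{v}$, and so
$ax \in N_{v}$. If $x \in \Sigma$, this forces $ax = v = gx$, which proves (3). If
instead $gx = x$, then $x \in N_{v} \cap N_{a^{-1}v}$. So $av = v$, $a = 1$ and
$g \in H_{v}$, and finally $x = v$ by Proposition (\ref{prop:through}).

Now let $g \in A' \setminus \{1\}$ fix a point $x \in X$. Then $g$ fixes the
projection of $x$ to $W'$, which we may assume to lie in $N$ after a conjugation.
By what we have just seen, $g \in A$ or $g \in H_{v}$ with $v \in B$. In both cases
$x \in W' \cap \Sigma$. This proves (2).
\end{proof}

{\bf 5.} We now prove Theorem (\ref{thm:long}). Choose $p \in X \setminus \Sigma$.
Starting from the good pair $(W_{0},A_{0}) := (\{p\},\{1\})$, we apply Lemma
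(\ref{lem:step}) repeatedly. Step $j$ requires a choice of $B_{0}$ and of groups
$H_{v}$, and produces $A_{j+1}$ and $W_{j+1} = A_{j+1}N_{j}$, where $N_{j}$ is the
closed $\epsilon$-neighborhood of $W_{j}$. Whatever the choices, $W_{j}$ contains
the ball of radius $j\epsilon$ around $p$. Put $A_{\infty} := \bigcup A_{j}$.

For (2), take as $B_{0}$ a system of representatives of the $A_{j}$-orbits in
$\Sigma \cap (N_{j} \setminus W_{j})$, with the given groups $H_{v}$. By induction,
the points chosen before step $j$ form a system of representatives of the
$A_{j}$-orbits in $\Sigma \cap W_{j}$, and $A_{j}$ is the free product of their
groups. By equivariance $A_{\infty}$ contains every $H_{v}$. So $A_{\infty} = G$,
and (2) follows.

For (1), we may assume that $I$ is finite, since a relation involves finitely many
factors. Let $\tilde{G}$ be the abstract free product of the $H_{i}$, acting
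through $\tilde{G} \to G$. Consider the tuples $(g_{i}) \in \tilde{G}^{I}$ for
which $\tilde{G}$ is the free product of the subgroups $g_{i}H_{i}g_{i}^{-1}$. For
such a tuple, run the construction with
$$B_{0} = \{g_{i}v_{i} \mid i \in I\} \cap (N_{j} \setminus W_{j})$$
at step $j$, using the images of the groups $g_{i}H_{i}g_{i}^{-1}$. This is allowed
because the $v_{i}$ lie in different $G$-orbits. Let $t_{i}$ be the step at which
$g_{i}v_{i}$ is used, with $t_{i} = \infty$ if it is never used. Choose the tuple
for which the list of the $t_{i}$, arranged in increasing order, is
lexicographically least.

Suppose that $t_{i} = \infty$ for some $i$. Let $j$ be the least integer such that
$gg_{i}v_{i} \in N_{j}$ for some $g \in A_{\infty}$. Then
$gg_{i}v_{i} \notin W_{j}$, because $W_{j}$ is $A_{j}N_{j-1}$ or $\{p\}$. Lift $g$
to a word in the factors $g_{k}H_{k}g_{k}^{-1}$ with $k \ne i$, and replace $g_{i}$
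by $gg_{i}$. Conjugating one free factor by a word in the others gives again a free
decomposition of $\tilde{G}$. For the new tuple, the steps before $j$ are
unchanged, and one more point is used at step $j$. This contradicts minimality.

So every $t_{i}$ is finite. By Lemma (\ref{lem:step})(1), the images of the groups
$g_{i}H_{i}g_{i}^{-1}$ generate their free product. Thus $\tilde{G} \to G$ is
injective. \qed

{\bf 6.} We return to $M$. We may assume $\mathcal F \ne \emptyset$, and we take
$\Sigma := \{v_{\varphi} \mid \varphi \in \mathcal F\}$ from Proposition
(\ref{prop:normal}). For $n \ge 3c$, every element $h$ of infinite order of
$n\MW^{0}(\varphi)$ satisfies $\tau_{v_{\varphi}}(h) \ge 2n/c \ge 6$.

So the ``if'' part of Theorem (\ref{thm:main})(2) is Theorem (\ref{thm:long})(1)
for $\Gamma = \Bir M$. Conversely, suppose that $g\varphi_{i} = \varphi_{j}$ with
$g \in G$ and $i \ne j$. Then the non-trivial groups $gH_{i}g^{-1}$ and $H_{j}$ lie
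in the abelian group $\MW(\varphi_{j})$. This cannot happen in a free product.

For the last sentence of (2), put $n' = n$ for odd $n$, and $n' = n/2$ for even
$n$. For $f \in \MW^{0}(\varphi)$ we have
$f^{n} = 1 + n(f-1) + \binom{n}{2}(f-1)^{2}$ on $NS(M)$. So $G$ acts trivially on
$NS(M)/n'NS(M)$. If $g\varphi_{i} = \varphi_{j}$, then
$e_{\varphi_{i}} - e_{\varphi_{j}} \in n'NS(M)$. Taking the square, we see that
$n'^{2}$ divides $2(e_{\varphi_{i}}, e_{\varphi_{j}})$, and so $n^{2}$ divides
$8(e_{\varphi_{i}}, e_{\varphi_{j}})$.

Finally, Theorem (\ref{thm:main})(3) is Theorem (\ref{thm:long})(2) for
$\Gamma = r(G)$ and the torsion free groups
$H_{v_{\varphi}} := r(G) \cap r(n\MW^{0}(\varphi))$.

\section{Proof of Theorem (\ref{thm:main})(4)}

We extend Oguiso's Kummer surface example. Let $C$ be an elliptic curve, let
$A := C \otimes \Z^{2} = C \times C$, and let $M := K_{k}(A)$ be the generalized
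Kummer manifold of dimension $2k$ \cite{Be}. For $k = 1$ this is the Kummer
surface. The group ${\rm SL}(2,\Z)$ acts on $A$ and on $M$. As a representation,
$H^{2}(M,\Q)$ is $H^{2}(A,\Q) \oplus \Q$ if $k \ge 2$, and is the sum of
$H^{2}(A,\Q)$ and the permutation representation on $A[2]$ if $k = 1$.

A primitive vector $u \in \Z^{2}$ defines an elliptic curve
$C_{u} := C \otimes u \subset A$. The quotient map $A \to A/C_{u}$ induces an
abelian fibration $\varphi_{u} : M \to \mathbf P^{k}$, whose class is proportional
to $[C_{u}] \in H^{2}(A,\Q)$. So $\varphi_{u} = \varphi_{u'}$ only if
$u' = \pm u$. The transvection
$$T_{u} : x \mapsto x + \det(u,x)\,u$$
acts on each coset of $C_{u}$ by a translation. Hence it defines an element of
infinite order of $\MW(\varphi_{u})$. On $H^{2}(M,\Q)$, the element $T_{u}$ is
unipotent if $k \ge 2$, and $T_{u}^{2}$ is unipotent if $k = 1$. A unipotent
isometry of a definite lattice is trivial, so
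$$T_{u}^{l} \in n\MW^{0}(\varphi_{u})\,\, , \qquad l := 2n/c\,\, .$$

For assertion (1), the only case is $c = 2$, $n = 1$. The transvections $T$, $T'$
of the two standard basis vectors satisfy $TT'T = T'TT'$. So (1) fails.

For (2) and (3), let $n < 3c$, so that $l \le 5$. A counterexample for $n = 2$ is
also one for $n = 1$, so we may assume $2 \le l \le 5$. The image of the principal
congruence subgroup of level $l$ in ${\rm PSL}(2,\Z)$ acts freely on the upper half
plane. The quotient is a sphere with $s \ge 3$ punctures, and all cusps have width
$l$. The standard relation among the loops around the punctures gives vectors
$u_{1}, \dots, u_{s}$, representing the $s$ different cusps, with
$$T_{u_{1}}^{l}T_{u_{2}}^{l} \cdots T_{u_{s}}^{l} = \pm 1\,\, .$$
Let $G < \Bir M$ be generated by the groups
$H_{i} := \langle T_{u_{i}}^{l} \rangle$. The fibrations $\varphi_{u_{i}}$ lie in
different $G$-orbits, but the product above has finite order. So (2) fails. If (3)
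held, the elements $T_{u_{i}}^{l}$ would give non-zero elements in different free
abelian summands of the abelianization of $r(G)$. Their product would then have
infinite order. So (3) fails as well.

\section{Proof of Theorem (\ref{thm:full})}

The ``only if'' part of the equivalence is proved as before. For the rest, we apply
Proposition (\ref{prop:two}) and Theorem (\ref{thm:long})(1).

{\bf 1.} Take $\Sigma := \{u_{\varphi}\}$, as we may by (\ref{eq:sep}). By Lemma
(\ref{lem:integral}), each $f \in \MW(\varphi)$ of infinite order satisfies
$$\tau_{u_{\varphi}}(f^{n}) \ge n/\sqrt{2\kappa(\rho(M)-3)}\,\, .$$
This is at least $2$ for $n \ge n_{1}$, and at least $6$ for $n \ge 3n_{1}$. This
proves (1).

{\bf 2.} We have $\rho(M) - 3 \le b_{2}(M) - 5$, so for (2) we need to bound
$\kappa(19)$ and $\kappa(80)$. For $q > 1$, the $q$-th cyclotomic polynomial has
degree $\phi(q)$, and its value at $1$ is $p$ if $q$ is a power of a prime $p$, and
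$1$ otherwise. So $\kappa(N)$ is the maximum of $\prod p$ over the sets of prime
powers $q = p^{a}$ with $\sum \phi(q) \le N$.

Let $N = 19$. The sets containing $11$, $13$, $17$, $19$ give at most $660$, $390$,
$102$, $38$ respectively. Among the other sets the best is $\{2,3,4,5,7,8\}$. So
$\kappa(19) = 840$, and we have $8 \cdot 840 < 82^{2}$.

Let $N = 80$. The prime powers with $\log p/\phi(q) \ge (\log 19)/18$ are
$$2,\ 3,\ 4,\ 5,\ 7,\ 8,\ 9,\ 11,\ 13,\ 17,\ 19\,\, ,$$
and for them $\sum \phi(q) = 81$. This set maximizes
$\sum (\log p - \phi(q)(\log 19)/18)$. Hence $\kappa(80)$ is at most the
corresponding product $116396280$, and $72\kappa(80) < 10^{10}$. This proves (2).

{\bf 3.} Let $M$ be a K3 surface, and let $v_{\varphi} = e_{\varphi}/\sqrt{2}$ as in
Proposition (\ref{prop:normal}). Let $\varphi$ have a zero section $O$, and let $f$
be the translation by a section $P$ of infinite order. The sections
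$P_{k} := f^{k}(O)$ define points of $E_{e_{\varphi}}$, and
$\Vert P_{k} - O \Vert^{2} = 2 + (P_{k},O)$. Therefore
$$\tau_{v_{\varphi}}(f)^{2} = 2\tau_{e_{\varphi}}(f)^{2}
= \lim_{k \to \infty} \frac{2(P_{k},O)}{k^{2}} = \hat{h}(P)\,\, ,$$
the canonical height of $P$. By a theorem of Nishiyama (\cite{Ni}; see also
\cite[Theorem 2]{El}), every non-torsion section of an elliptic K3 surface
satisfies $\hat{h}(P) \ge 11/420$. Since $38^{2} \cdot 11/420 > 36$, we may take
$n_{2} = 38$.

Let $e_{1}$, $e_{2}$ be the classes of two different fibrations with sections, and
put $\lambda = (e_{1},e_{2}) \ge 2$. For $n \ge 12$, $\{i,j\} = \{1,2\}$ and
$f \in \MW(\varphi_{i})$ of infinite order, (\ref{eq:dist}) gives
$$(f^{n}e_{j}, e_{j}) \ge \frac{11n^{2}}{840}\lambda^{2}
\ge \frac{66}{35}\lambda^{2}\,\, .$$
If $\lambda \ge 3$, this is at least $4\lambda$. If $\lambda = 2$, the left side is
an integer greater than $7$, so it is again at least $4\lambda$. Proposition
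(\ref{prop:two}) with $v_{i} = e_{i}$ completes the proof of (3).

\section{Proof of Theorem (\ref{thm:example})}

Put $s := x+y+z$, so that the surface is $xyzs = (s+1)^{2}$. The substitution
$\xi = -s^{2}xy$, $\eta = s^{3}x^{2}y$ is birational over $\C(s)$ and gives
$$\eta^{2} + s^{2}\xi\eta + s^{2}(s+1)^{2}\eta = \xi^{3}\,\, .$$
The Weierstrass coefficients $a_{i}$ have degree at most $2i$. The discriminant is
$s^{8}(s+1)^{6}(s^{4} - 27(s+1)^{2})$, and as a form of degree $24$ it has no zero
of order $12$ or more. So this model is minimal, and its minimal resolution $S$ is
a K3 surface.

Consider now the generic fiber of the function $z$. With $t := 1/s$ and
$w := (x-y)/s$, it is the curve
$$w^{2} = (1-zt)^{2} - \frac{4}{z}\,t(1+t)^{2}$$
over $\C(z)$. Let $O$ be the point at infinity, and let $P := (-1,-1-z)$. At
$z = -4$ we obtain the smooth cubic $w^{2} = t^{3} + 18t^{2} + 9t + 1$, on which
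$P = (-1,3)$, $2P = (0,1)$ and $t(4P) = 9/4$. By the Nagell-Lutz theorem, this
point has infinite order. Hence the generic fiber is an elliptic curve, and $P$ has
infinite order on it. A relatively minimal elliptic surface of Kodaira dimension
$0$ is minimal, so $z$ defines an elliptic fibration
$\varphi_{1} : S \to \mathbf P^{1}$ with a section. Let $f_{1}$ be the translation
by $P$.

The transpositions $\iota_{xy}$, $\iota_{yz}$, $\iota_{xz}$ of the coordinates act
on $S$, and $\iota_{xy}$ acts on the generic fiber of $\varphi_{1}$ by
$Q \mapsto -Q$. The equation of the surface is quadratic in $y$. Let $\sigma$ be
the involution of $S$ which fixes $x$ and $z$ and exchanges the two roots. By
symmetry, $\sigma$ commutes with $\iota_{xz}$.

On the generic fiber we have $x = (1-zt+w)/(2t)$. Put $R := (0,-1)$. Then
$${\rm div}(1-zt+w) = 2(P) + (R) - 3(O)\,\, , \qquad
{\rm div}(t) = (R) + (-R) - 2(O)\,\, .$$
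So $x$ has degree $2$, with divisor of zeros $2(P)$. Hence $\sigma$ acts by
$Q \mapsto 2P - Q$, and
$$f_{1}^{2} = \sigma\,\iota_{xy}\,\, .$$
Let $\varphi_{2} \ne \varphi_{1}$ be the fibration defined by $x$, and put
$f_{2} := \iota_{xz}f_{1}\iota_{xz} \in \MW(\varphi_{2})$. Then
$f_{2}^{2} = \sigma\,\iota_{yz}$. Therefore
$f_{1}^{-2}f_{2}^{2} = \iota_{xy}\iota_{yz}$ is a cyclic permutation of the
coordinates, which has order $3$.

\end{document}
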